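\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AP}{\mathrm{AP}}
\renewcommand{\subset}{\subseteq}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\title{Limits of the Density Increment Method\\ for 3-Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a density increment argument over Bohr sets that stops once it finds a constant fraction of the locally expected number of three-term progressions. We prove that no such argument bounds the density of a progression-free subset of $\{1,\dots,N\}$ by less than $\exp(-C(\log N)^{1/3})$. If it uses energy increments, as the known quasipolynomial arguments do, the limiting exponent is $1/4$. So these arguments cannot approach Behrend's exponent $1/2$, however far sifting and almost-periodicity are improved. We prove a similar statement for $x_1+\dots+x_{k-1}=(k-1)x_k$ for every fixed $k$. The proof combines truncated Riesz products with Behrend's spheres.
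\end{abstract}

\section{Introduction}

Let $r_3(N)$ be the size of the largest subset of $\{1,\dots,N\}$ without a nontrivial three-term arithmetic progression. Behrend \cite{Be} showed that $r_3(N)\geq \exp(-O((\log N)^{1/2}))N$, and later constructions such as \cite{EHPS} have the same exponent. Kelley and Meka \cite{KM} proved an upper bound of this shape with exponent $1/12$. Bloom and Sisask \cite{BS2} raised it to $1/9$, and Raghavan \cite{Ra} proved the following.

\begin{theorem}\label{raghavan}
We have $r_3(N)\leq \exp(-(\log N)^{1/6-o(1)})N$.
\end{theorem}

These upper bounds come from density increment arguments driven by Croot--Sisask almost-periodicity, a tool that has recently been sharpened \cite{Fe,HKL}. It is therefore natural to ask how far the method can go. Raghavan \cite[Section 2.2]{Ra} raises the following question.

\begin{question}\label{question}
Can a density increment argument over Bohr sets prove that $r_3(N)\leq\exp(-(\log N)^{1/2-o(1)})N$?
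\end{question}

We were not able to improve the upper bound for $r_3(N)$, and this paper contains no such improvement. What we prove is that the answer to Question \ref{question} is negative for every argument of the form now in use.

Such an argument rests on a dichotomy for an arbitrary subset $A$ of a Bohr set, with a given density. Either $A$ has at least $e^{-t}$ times the expected number of progressions inside some Bohr sets built from the current frequencies, or $A$ is denser on a new Bohr set. Iterating shows that a set of density $\alpha$ in $\bbz/N\bbz$ has at least $\delta N^2$ progressions, and so has a nontrivial one once $N>1/\delta$. We call this a \emph{scheme} with \emph{tolerance} $t$ and \emph{yield} $\delta$. It is an \emph{$L^p$ scheme} if each increment that introduces new frequencies is witnessed in the $L^p$ norm. Thus $p=\infty$ is no restriction, and $p=2$ means energy increments. Definition \ref{scheme} is the precise version. The proof of Theorem \ref{raghavan} is an $L^2$ scheme with $t=\log 4$.

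Our main result treats the equation $x_1+\dots+x_{k-1}=(k-1)x_k$ for every $k\geq 3$. Progressions are the case $k=3$.

\begin{theorem}\label{main}
For each $k\geq 3$ there is a $c>0$ with the following property. Let $0<\alpha\leq c$, $L=\log(1/\alpha)$, $1\leq t\leq cL$ and $2\leq p\leq\infty$. Then the yield of any $L^p$ scheme for density $\alpha$ with tolerance $t$ satisfies
\[
\log(1/\delta)\geq cL^2\max\left(\Big(\frac{L}{t}\Big)^{\frac{1}{k-2}},\ \frac1p\Big(\frac{L}{t}\Big)^{\frac{2}{k-2}}\right).
\]
In particular, if $k=3$ and $t=O(1)$, then $\log(1/\delta)\gtrsim L^3$ for every scheme, and $\log(1/\delta)\gtrsim L^4$ for every $L^2$ scheme.
\end{theorem}

Hence schemes with $t=L^{o(1)}$ cannot give an exponent above $1/3$ in Roth's theorem, and $L^2$ schemes of this kind cannot give one above $1/4$. To pass $1/4$ they would need moments of order $p=L^{\Omega(1)}$. For general $k$ the two limits are $(k-2)/(2k-3)$ and $(k-2)/(2k-2)$. Both are below Behrend's exponent. To our recollection, the values $1/3$ and $1/4$ were suggested heuristically as limits of the method by Bloom and Sisask \cite{BS1}. We know of no earlier proof.

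Two hypotheses delimit the theorem. The dichotomy must hold for all sets of the given density, and not only for progression-free ones. Also, the tolerance must be less than a small multiple of $L$. An argument that accepts a loss of $\alpha^{O(1)}$ in the local count is not excluded.

Half of the proof is already visible in $\bbf_q^n$, where it gives the following.

\begin{theorem}\label{ff-main}
For each odd prime $q$ there are $c,C>0$ with the following property. Let $0<\alpha\leq c$, $L=\log(1/\alpha)$ and $1\leq t\leq cL$. For all large $n$ there is a set $A\subset\bbf_q^n$ of density $\alpha+o(1)$, with at most $e^{-t}\alpha^3q^{2n}$ three-term progressions, such that every subspace $V$ of codimension $r\leq n/3$ satisfies
\[
\|\mu_A\ast\mu_V\|_\infty\leq \exp(Ctr/L)+o(1)\quad\text{and}\quad \|\mu_A\ast\mu_V\|_2\leq \exp(Ct^2r/L^2)+o(1).
\]
\end{theorem}

So the codimension $O(L^4)$ in \cite[Proposition 3.1]{Ra} cannot be reduced to $o(L)$, nor to $o(L^2)$ if one asks for an energy increment. The range of $t$ is optimal up to the value of $c$, because the polynomial method gives at least $\alpha^{O_q(1)}q^{2n}$ progressions \cite{EG,FL}.

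Our examples are weighted relatives of Ruzsa's niveau sets \cite{Ru}. The closest earlier result we know is due to Hosseini, Kelley and Lovett \cite[Theorem 4]{HKL}. They use products of Hamming balls in $\bbf_2^n$ to show that almost-periodicity in total variation cannot prove the polynomial Bogolyubov conjecture. Their example and ours both spread the density over many weakly biased coordinates.

\section{Notation and Strategy of Proof}

\subsection{Definitions and Notation}

Fix $k\geq3$. Implied constants may depend on $k$ and $q$. We write $\bbt=\bbr/\bbz$, and $\|y\|_\bbt$ is the distance from $y$ to the nearest integer. Averages $\E$, norms, convolutions and Fourier coefficients are taken with respect to Haar probability measure $\mu$. For a set $A$ we put $\mu_A=\one_A/\mu(A)$.

\begin{definition}[Solution count]
On a power of $\bbt$, or on a finite abelian group of order coprime to $k-1$, let $\Lambda(f_1,\dots,f_k)$ be the average of $f_1(x_1)\cdots f_k(x_k)$ over the solutions of $x_1+\dots+x_{k-1}=(k-1)x_k$. We abbreviate $\Lambda(f)=\Lambda(f,\dots,f)$.
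\end{definition}

By orthogonality,
\begin{equation}\label{fourier}
\Lambda(f_1,\dots,f_k)=\sum_\gamma \widehat{f_1}(\gamma)\cdots\widehat{f_{k-1}}(\gamma)\,\widehat{f_k}(-(k-1)\gamma).
\end{equation}
Parseval's identity then shows that, for functions bounded by $1$,
\begin{equation}\label{control}
|\Lambda(f_1,\dots,f_k)|\leq\min_i\|\widehat{f_i}\|_\infty.
\end{equation}

In the next two definitions, $G=\bbz/N\bbz$ with $N>k$ prime. The integer $M\geq 2k$ is a complexity bound. It may be arbitrarily large, provided it does not depend on $N$.

\begin{definition}[Bohr sets, cells]
A \emph{Bohr set} is given by frequencies $\gamma_1,\dots,\gamma_d\in G$ and radii $\rho_1,\dots,\rho_d\in[1/M,1/(2k)]$, where $0\leq d\leq M$. As a set it is
\[
B=\{x\in G:\|\gamma_ix/N\|_\bbt\leq\rho_i\text{ for all }i\}.
\]
A frequency $\gamma$ \emph{lies over} $B$ if $a\gamma=\sum_ib_i\gamma_i$ for some integers $1\leq a\leq M$ and $|b_i|\leq M$. A \emph{cell over $B$} is a translate of a Bohr set all of whose frequencies lie over $B$.
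\end{definition}

The usual pigeonhole argument gives $\mu(B)\geq M^{-M}$.

\begin{definition}[Scheme]\label{scheme}
An \emph{$L^p$ scheme} for density $\alpha$, with tolerance $t$ and yield $\delta>0$, consists of an integer $M$ and, for infinitely many primes $N$, a family of \emph{states} $(B,\beta)$. Here $B\subset G$ is a Bohr set and $\beta\in[\alpha,1]$. The pair $(G,\alpha)$, with no frequencies, must be a state. For every state $(B,\beta)$ and every $A\subset B$ with $|A|\geq\beta|B|$, one of the following must hold.
\begin{enumerate}
\item Many solutions: there are cells $S_1,\dots,S_k$ over $B$ such that
\[
\Lambda(\one_{A\cap S_1},\dots,\one_{A\cap S_k})\geq e^{-t}\beta^k\Lambda(\one_{S_1},\dots,\one_{S_k})\geq\delta.
\]
\item Density increment: there is a state $(B',\beta')$ such that the frequencies of $B'$ include those of $B$, and
\[
\|\one_A\ast\mu_{B'}\|_\infty\geq\beta'\geq(1+1/M)\beta.
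\]
If $p<\infty$ and some frequency of $B'$ does not lie over $B$, we also require a cell $S$ over $B$ with $\mu(A\cap S)\geq1/M$ and
\begin{equation}\label{Lp}
\|\one_{A\cap S}\ast\mu_{B'}\|_p^p\geq(\beta')^{p-1}\mu(A\cap S).
\end{equation}
\end{enumerate}
\end{definition}

Nothing is assumed about how the increments are found. They may be of any size, and each frequency may have its own radius.

\begin{lemma}\label{sound}
If $(B,\beta)$ is a state and $A\subset B$ has $|A|\geq\beta|B|$, then $\Lambda(\one_A)\geq\delta$.
\end{lemma}

\begin{proof}
In case (1) this is immediate. In case (2), some $(A-x)\cap B'$ has at least $\beta'|B'|$ elements, and we repeat the argument with this set. Case (2) cannot occur forever, since $\beta\leq1$.
\end{proof}

\noindent\textbf{Remark.} We check that the proof of \cite[Proposition 4.1]{Ra} gives an $L^2$ scheme, using the notation of that proof. It stops on finding $\frac14\alpha^3\mu(B^1)\mu(B^2)N^2$ progressions with endpoints in a translate of $B^1$ and midpoint in a translate of $B^2$. This is case (1) with $t=\log4$. Its preliminary increments are on $B^1$, $B^2$ and $2\cdot B^2$, whose frequencies lie over $B$.

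New frequencies appear only in the last step, where a convolution containing $\mu_{A'}\circ\mu_{A'}$ is averaged over $B^8$. Halve the error there and average twice. Since a positive definite function is largest at $0$, this gives
\[
\|\mu_{A'}\ast\mu_{B^8}\|_2^2\geq(1-2^{-8})\sigma'\mu(B^1)^{-1},
\]
which is \eqref{Lp} with $p=2$. The increments in \cite{BS1,BS2} arise in the same way.

\subsection{Strategy of Proof}

A state records a Bohr set and a density, but not the set that led to it. We may therefore test the dichotomy on a different set at each step. We use two kinds of sets. For this discussion, take $k=3$ and $t=O(1)$.

\begin{enumerate}
\item \emph{Forcing the dimension up.} Take $m\asymp L^3$ new frequencies and give each a bias $\eta\asymp1/L$. The cost in density is $\exp(-O(m\eta^2))=\alpha^{O(1)}$. With suitable signs, the number of progressions falls by a factor $\exp(-\Omega(m\eta^3))$, which rules out case (1). On the other hand, $r$ new frequencies raise the density by a factor of at most $\exp(O(\eta r))$, and the energy by at most $\exp(O(\eta^2r))$. Climbing from density $\alpha$ to $\alpha^{3/4}$ therefore takes $\Omega(L^2)$ independent frequencies, or $\Omega(L^3)$ in an $L^2$ scheme.

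\item \emph{Paying for the dimension.} A Bohr set with $D$ independent frequencies contains a thin spherical shell of relative density about $\alpha^{1/2}$ with only $\exp(-\Omega(DL))N^2$ progressions. Lemma \ref{sound} then bounds $\delta$.
\end{enumerate}

The first step needs some care. The Riesz product must be truncated to model a set, and this destroys its product structure. Also, the scheme may choose any frequencies, including arbitrary rational combinations of ours. To handle both points we use only one property of the truncated product: changing a single coordinate changes its value by a factor $1+O(\eta)$.

\section{The Finite Field Case}

We first construct the weight used in both cases. Let $\Omega$ be either $\bbt$, or $\bbf_q$ with $k=3$. For a function $F$ on $\Omega^m$ and $I\subset\{1,\dots,m\}$, let $F_I$ be the function obtained by averaging $F$ over the coordinates in $I$.

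\begin{proposition}\label{weight}
There is a constant $C_0\geq1$ with the following property. Let $L\geq6$ and $t\geq1$, and suppose that
\[
\eta=(C_0t/L)^{1/(k-2)}\leq1/2.
\]
For $2\leq p\leq\infty$ put $\theta_p=\min(\eta,p\eta^2)$. Then there are an integer $m$ and a continuous function $F:\Omega^m\to(0,\infty)$ such that:
\begin{enumerate}
\item $\E F=1$ and $F\leq2e^{L/4}$;
\item $\Lambda(F)\leq2^{-k}e^{-t}$;
\item for every $I$ and every $2\leq p<\infty$,
\[
F\leq e^{4\eta|I|}F_I\quad\text{and}\quad \E\,F_I(F/F_I)^p\leq\exp(8p\theta_p|I|).
\]
\end{enumerate}
\end{proposition}

Weights are turned into sets by sampling. If $f$ maps a finite abelian group $G$ to $[0,1]$, put each $x$ in $A$ independently with probability $f(x)$. Hoeffding's inequality and a union bound show that some outcome satisfies
\begin{equation}\label{sample}
A\subset\operatorname{supp}f\quad\text{and}\quad\|\widehat{\one_A}-\widehat f\|_\infty=O\big(\sqrt{\log|G|/|G|}\big).
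\end{equation}

\begin{proof}[Proof of Theorem \ref{ff-main}, assuming Proposition \ref{weight}]
Regard $F$ as a function of the first $m$ coordinates of $\bbf_q^n$, and choose $A$ by \eqref{sample} with $f=\alpha F\leq1$. Then $\mu(A)=\alpha+o(1)$. By \eqref{control}, $\Lambda(\one_A)=\alpha^3\Lambda(F)+o(1)$, which is at most $e^{-t}\alpha^3$ for large $n$.

Let $V$ have codimension $r\leq n/3$ and put $u=F\ast\mu_V$. Since $\mu_V$ has $q^r$ nonzero Fourier coefficients, \eqref{sample} gives $\|\mu_A\ast\mu_V-u\|_\infty=o(1)$. It remains to bound $u$.

The first $m$ standard basis vectors span a space of dimension at least $m-r$ modulo $V^\perp$. So there is a set $I$ with $|I|\leq r$ such that those with indices outside $I$ are linearly independent modulo $V^\perp$. The corresponding coordinates are jointly uniform on every coset of $V$, and hence $F_I$ has mean $1$ on every coset. Property (3) now gives $u\leq e^{4\eta r}$. Since $u$ is constant on cosets, the Cauchy--Schwarz inequality also gives
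\[
\|u\|_2^2=\E Fu\leq\big(\E F_I(F/F_I)^2\big)^{1/2}\big(\E F_Iu^2\big)^{1/2}\leq e^{16\eta^2r}\|u\|_2.
\]
As $\eta=C_0t/L$, both bounds follow.
\end{proof}

Property (3) comes from the following lemma.

\begin{lemma}\label{martingale}
Let $F:\Omega^m\to(0,\infty)$ be continuous. Suppose that $F(y)\leq(1+4\eta)F(y')$ whenever $y$ and $y'$ differ in one coordinate. Then $F$ has property (3) of Proposition \ref{weight}.
\end{lemma}

\begin{proof}
Write $I=\{i_1,\dots,i_r\}$ and let $H_j$ be the average of $F$ over the coordinates $i_{j+1},\dots,i_r$. Thus $H_0=F_I$ and $H_r=F$. Each $H_j$ inherits the hypothesis on $F$, and $H_{j-1}$ is its average over coordinate $i_j$. Hence
\[
H_j/H_{j-1}=1+\zeta_j,
\]
where $|\zeta_j|\leq4\eta$. The function $\zeta_j$ has mean zero in coordinate $i_j$ and does not depend on the coordinates $i_{j+1},\dots,i_r$. Multiplying over $j$ gives $F\leq e^{4\eta r}F_I$.

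By the trivial bound and Hoeffding's lemma,
\[
\E_{y_{i_j}}(1+\zeta_j)^p\leq\E_{y_{i_j}}e^{p\zeta_j}\leq\min\big(e^{4p\eta},e^{8p^2\eta^2}\big)\leq e^{8p\theta_p}.
\]
Integrate over the coordinates $i_r,\dots,i_1$ in this order. This shows that $(F/F_I)^p$ has mean at most $e^{8p\theta_pr}$ for each fixed value of the coordinates outside $I$. Multiplying by $F_I$ and averaging gives $\E F_I(F/F_I)^p\leq e^{8p\theta_pr}\E F$, which is the required bound under the normalization $\E F=1$ of Proposition \ref{weight}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
Define $\varphi:\Omega\to[-1,1]$ by
\[
\varphi(y)=\tfrac12\cos(2\pi y)-\tfrac12\cos(2\pi(k-1)y)\quad\text{on }\bbt,\qquad
\varphi=\tfrac1q-\one_{\{0\}}\quad\text{on }\bbf_q.
\]
On $\bbt$, the nonzero Fourier coefficients are $\widehat\varphi(\pm1)=1/4$ and $\widehat\varphi(\pm(k-1))=-1/4$. On $\bbf_q$, we have $\widehat\varphi(0)=0$ and all other coefficients equal $-1/q$. By \eqref{fourier},
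\[
\Lambda(1+\eta\varphi)=1-\kappa\eta^k,
\]
where $\kappa=2\cdot4^{-k}$ in the first case and $\kappa=(q-1)/q^3$ in the second. Set $C_0=16(2k+1)/\kappa$.

Let $m=\lfloor L/(8\eta^2)\rfloor$, so that $m\geq L/(16\eta^2)$, and put
\[
R(y)=\prod_{i=1}^m(1+\eta\varphi(y_i)),\qquad R'=\min(R,e^{L/4}),\qquad F=R'/\E R'.
\]
We have $\E R=1$ and $\E R^2\leq e^{m\eta^2}\leq e^{L/8}$. Therefore
\[
\E R'\geq1-e^{-L/4}\E R^2\geq1-e^{-L/8}\geq1/2,
\]
which gives (1). It also gives $F\leq2R$, so
\[
\Lambda(F)\leq2^k(1-\kappa\eta^k)^m\leq2^k\exp(-\kappa L\eta^{k-2}/16)=2^ke^{-(2k+1)t}\leq2^{-k}e^{-t}.
\]
This is (2). Finally, changing one coordinate multiplies $R$ by at most $(1+\eta)/(1-\eta)\leq1+4\eta$. The same is then true of $R'$ and $F$. Since $\E F=1$, Lemma \ref{martingale} gives (3).
\end{proof}

\section{The Integer Case}

Fix a scheme as in Theorem \ref{main}, and let $\eta$, $m$, $F$ and $\theta=\theta_p$ be given by Proposition \ref{weight} with $\Omega=\bbt$. Taking $c$ small ensures that $\eta\leq1/2$ and that $L$ is large in terms of $k$.

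The number of frequencies of a Bohr set is not the right measure of its complexity, since they may satisfy relations. We count independent frequencies by passing to a limit. Fix a nonprincipal ultrafilter on the primes $N$ for which the scheme is defined. From now on, objects are sequences indexed by $N$. The expressions $\lim$, $o(1)$ and ``almost all $N$'' refer to this ultrafilter. In particular, a choice among finitely many options is constant for almost all $N$.

Let $K$ be the ultraproduct of the fields $\bbz/N\bbz$. It has characteristic zero. It is infinite-dimensional over $\bbq$, because the elements $(\lfloor N^{2^{-j}}\rfloor)_N$, $j\geq1$, are linearly independent. The frequencies of a sequence of Bohr sets $B$ define at most $M$ elements of $K$. Let $U(B)$ be their span over $\bbq$, and put $\dim B=\dim_\bbq U(B)$. Any sequence of frequencies lying over $B$ belongs to $U(B)$.

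Theorem \ref{main} follows from two propositions, one for each step of the strategy.

\begin{proposition}\label{step}
Let $(B,\beta)$ be a sequence of states with $\lim\beta\leq e^{-3L/4}$. Then there is a sequence of states $(B',\beta')$ such that
\[
1+\frac1M\leq\lim\frac{\beta'}{\beta}\leq\min\Big(3e^{L/4},\ \exp\big(32\theta(\dim B'-\dim B)\big)\Big).
\]
\end{proposition}

\begin{proposition}\label{shell}
Let $D\leq L^3$ be a positive integer, and let $B$ be a sequence of Bohr sets with $\dim B\geq D$. Then there are sets $A\subset B$ with $|A|\geq4e^{-L/2}|B|$ and $\Lambda(\one_A)\leq e^{-DL/5}+o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{step} and \ref{shell}]
Start from $(G,\alpha)$, which has dimension zero, and apply Proposition \ref{step} until $\lim\beta>e^{-3L/4}$. This takes finitely many steps. The final sequence of states $(B,\beta)$ satisfies
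\[
\lim\beta\leq3e^{-L/2}\quad\text{and}\quad e^{L/4}\leq\exp(32\theta\dim B).
\]
Hence $\dim B\geq D$, where $D=\lceil L/(128\theta)\rceil$. Since $\theta\geq\eta^2\geq L^{-2}$, we have $D\leq L^3$.

The sets in Proposition \ref{shell} have at least $\beta|B|$ elements for almost all $N$. Lemma \ref{sound} applies to them and gives
\[
\log(1/\delta)\geq\frac{DL}{5}\geq\frac{L^2}{640\,\theta}.
\]
Substituting $\theta=\min(\eta,p\eta^2)$ and $\eta=(C_0t/L)^{1/(k-2)}$ finishes the proof.
\end{proof}

For a subspace $U\subset K$, let $\AP(U)$ be the class of bounded sequences of functions that can be approximated by trigonometric polynomials with frequencies in $U$. Appendix \ref{appendix} has the definition and the standard properties, collected in Lemma \ref{ap}. The main one is that members of $\AP(U)$ and $\AP(W)$ are asymptotically independent when $U\cap W=0$.

\begin{proof}[Proof of Proposition \ref{step}]
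Put $U=U(B)$. Choose $\xi_1,\dots,\xi_m\in K$ linearly independent modulo $U$, and let $W$ be their span. We regard functions on $\bbt^m$ as functions on $G$ through the map $x\mapsto(\xi_1x/N,\dots,\xi_mx/N)$. Let
\[
\beta_+=(1+1/M)^{1/2}\beta\quad\text{and}\quad f=\beta_+\one_BF.
\]
Then $0\leq f\leq3e^{L/4}\beta\leq1$ for almost all $N$. Choose $A\subset B$ by \eqref{sample}. By Lemma \ref{ap}(e),
\begin{equation}\label{close}
\text{all Fourier coefficients of }(\one_A-f)w\text{ are }o(1)\text{, for each }w\in\AP(K).
\end{equation}
Since $\one_B\in\AP(U)$ and $F\in\AP(W)$, we obtain $\mu(A)=\beta_+\mu(B)+o(1)$. Thus $|A|\geq\beta|B|$ for almost all $N$, and Definition \ref{scheme} applies to $A$.

\medskip
\noindent\textbf{Case (1) does not occur.} Let $S_1,\dots,S_k$ be cells over $B$. Their indicator functions lie in $\AP(U)$. By \eqref{control}, \eqref{close} and Lemma \ref{ap}(c,d),
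\begin{align*}
\Lambda(\one_{A\cap S_1},\dots,\one_{A\cap S_k})
&=\beta_+^k\,\Lambda(\one_{B\cap S_1},\dots,\one_{B\cap S_k})\,\Lambda(F)+o(1)\\
&\leq\tfrac12e^{-t}\beta^k\Lambda(\one_{S_1},\dots,\one_{S_k})+o(1).
\end{align*}
Here we used $\beta_+^k\leq2^{k/2}\beta^k$ and Proposition \ref{weight}(2). In case (1), the quantity $e^{-t}\beta^k\Lambda(\one_{S_1},\dots,\one_{S_k})$ is at least the fixed positive number $\delta$, so the error term is negligible and we have a contradiction.

\medskip
\noindent\textbf{The increment is small.} Case (2) therefore holds for almost all $N$. Let $(B',\beta')$ be the states it provides, and put $U'=U(B')\supseteq U$ and $r=\dim B'-\dim B$. The $\xi_i$ span a space of dimension at least $m-r$ modulo $U'$. So there is a set $I$ with $|I|\leq r$ such that the span $W'$ of $\{\xi_i:i\notin I\}$ meets $U'$ trivially. Note that $F_I\in\AP(W')$ and $\E F_I=1+o(1)$.

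Let $T'$ be a translate of $B'$ on which $A$ has density at least $\beta'$. By \eqref{close},
\[
\beta'\mu(T')\leq\beta_+\E\one_{T'}F+o(1).
\]
We may bound $F$ by $2e^{L/4}$. Alternatively, we may bound it by $e^{4\eta r}F_I$ and use the independence of $F_I$ and $\one_{T'}$. As $\mu(T')\geq M^{-M}$, this gives
\begin{equation}\label{sup}
\lim\beta'/\beta_+\leq\min\big(2e^{L/4},e^{4\eta r}\big).
\end{equation}
In particular $\lim\beta'/\beta\leq3e^{L/4}$.

We claim that also
\begin{equation}\label{claim}
\lim\beta'/\beta_+\leq e^{16\theta r}.
\end{equation}
If $p=\infty$ or $r=0$, this follows from \eqref{sup}. Otherwise some frequency of $B'$ does not lie over $B$, so there are cells $S$ over $B$ satisfying \eqref{Lp}. Put
\[
T=B\cap S,\qquad u=(\one_TF)\ast\mu_{B'},\qquad g=u^{p-1}\ast\mu_{B'}.
\]
Then $\one_T\in\AP(U)$ and $\mu(T)\geq1/M$. Apply \eqref{close} with $w=\one_S$, and with $w=\one_S\one_{x+B'}$ for an arbitrary sequence $x$. We find
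\begin{equation}\label{transfer}
\mu(A\cap S)=\beta_+\mu(T)+o(1)\quad\text{and}\quad\|\one_{A\cap S}\ast\mu_{B'}-\beta_+u\|_\infty=o(1).
\end{equation}

Let $p'=p/(p-1)$. The function $g$ lies in $\AP(U')$ by Lemma \ref{ap}(a), and $\|g\|_{p'}\leq\|u\|_p^{p-1}$. The symmetry of $B'$, followed by H\"older's inequality with weight $F_I$, gives
\[
\|u\|_p^p=\E\one_TFg\leq\big(\E\one_TF_I(F/F_I)^p\big)^{1/p}\big(\E F_Ig^{p'}\big)^{1/p'}.
\]
Both averages on the right factor asymptotically, the first because $U\cap W=0$ and the second because $U'\cap W'=0$. By Proposition \ref{weight}(3), the first is at most $\mu(T)e^{8p\theta r}+o(1)$. The second is $\|g\|_{p'}^{p'}+o(1)$. Hence
\[
\lim\|u\|_p^p\leq e^{8p\theta r}\lim\mu(T).
\]
Combining this with \eqref{Lp} and \eqref{transfer}, we get $\lim(\beta'/\beta_+)^{p-1}\leq e^{8p\theta r}$. Since $p/(p-1)\leq2$, the claim \eqref{claim} follows.

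Finally, $\beta'\geq(1+1/M)\beta$ means that $\beta_+/\beta\leq\beta'/\beta_+$. Therefore
\[
\lim\beta'/\beta\leq\lim(\beta'/\beta_+)^2\leq e^{32\theta r}.\qedhere
\]
\end{proof}

The remaining proposition is Behrend's construction \cite{Be}, in the toral form of Green and Wolf \cite{GW}, carried out inside $B$.

\begin{proof}[Proof of Proposition \ref{shell}]
Choose frequencies $\gamma_1,\dots,\gamma_D$ of $B$ that are linearly independent in $K$. For $x\in B$, let $v(x)\in[-\frac1{2k},\frac1{2k}]^D$ be the representative of $(\gamma_1x/N,\dots,\gamma_Dx/N)$. Divide $[0,D]$ into $\lfloor e^{L/2}/4\rfloor$ intervals of equal length $\ell\leq5De^{-L/2}$. For one of these intervals $J$, the set
\[
A=\{x\in B:|v(x)|^2\in J\}
\]
has at least $4e^{-L/2}|B|$ elements.

Let $x_1,\dots,x_k\in A$ be a solution, and write $v_i=v(x_i)$. The coordinates of $v_1+\dots+v_{k-1}-(k-1)v_k$ are integers of absolute value less than $1$, so they vanish. It follows that
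\[
\sum_{i<k}|v_i-v_k|^2=\sum_{i<k}|v_i|^2-(k-1)|v_k|^2\leq k\ell.
\]
In particular $\|\gamma_j(x_1-x_k)/N\|_\bbt\leq\sqrt{k\ell}$ for all $j\leq D$.

For a uniformly random solution in $G$, the difference $x_1-x_k$ is uniform in $G$. Each of these $D$ conditions then has probability $2\sqrt{k\ell}+o(1)$, and they are asymptotically independent by Lemma \ref{ap}(c). Thus
\[
\Lambda(\one_A)\leq(2\sqrt{k\ell})^D+o(1).
\]
Since $\ell\leq5L^3e^{-L/2}$ and $L$ is large, $2\sqrt{k\ell}\leq e^{-L/5}$.
\end{proof}

\appendix
\section{Almost Periodic Sequences}\label{appendix}

For $\xi\in K$, let $e_\xi$ be the sequence of characters $x\mapsto\exp(2\pi i\xi x/N)$.

\begin{definition}
Let $U\subset K$ be a subspace over $\bbq$. A uniformly bounded sequence $f$ of real functions on $\bbz/N\bbz$ belongs to $\AP(U)$ if, for every $\epsilon>0$, there is a finite sum $P=\sum_jc_je_{\xi_j}$ with $\lim\|f-P\|_1\leq\epsilon$. Here $\xi_j\in U$, and the $c_j$ are bounded sequences of complex numbers.
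\end{definition}

\begin{lemma}\label{ap}
Let $U,W\subset K$ be subspaces.
\begin{enumerate}
\item[(a)] The class $\AP(U)$ is closed under sums, products, translation by an arbitrary sequence, composition with a continuous function, and convolution with a uniformly bounded sequence.
\item[(b)] It contains the indicator function of any sequence of Bohr sets with frequencies in $U$. It also contains $f(x)=\Phi(\xi_1x/N,\dots,\xi_mx/N)$ whenever $\xi_1,\dots,\xi_m\in U$ and $\Phi:\bbt^m\to\bbr$ is continuous.
\item[(c)] Suppose that $U\cap W=0$, $f_i\in\AP(U)$ and $g_i\in\AP(W)$. Then $\E f_1g_1=\E f_1\cdot\E g_1+o(1)$ and
\[
\Lambda(f_1g_1,\dots,f_kg_k)=\Lambda(f_1,\dots,f_k)\Lambda(g_1,\dots,g_k)+o(1).
\]
\item[(d)] If the $\xi_i$ in (b) are linearly independent, then $\lim\E f=\E\Phi$ and $\lim\Lambda(f)=\Lambda(\Phi)$.
\item[(e)] If $h$ is uniformly bounded, $\|\widehat h\|_\infty=o(1)$ and $w\in\AP(K)$, then $\|\widehat{hw}\|_\infty=o(1)$.
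\end{enumerate}
\end{lemma}

\begin{proof}
In (a), sums, translates and convolutions are immediate from the definition. For products, write $fg-PQ=(f-P)g+P(g-Q)$ and choose $Q$ after $P$. Compositions then follow from the Weierstrass approximation theorem.

For the first part of (b), it is enough by (a) to treat one frequency $\gamma$. If $\gamma=0$, the indicator function is constant. Otherwise $\gamma x/N$ is uniform on the multiples of $1/N$ in $\bbt$, and we approximate the indicator of an interval by its Fej\'er means. The error is small uniformly in the length of the interval. For the second part, approximate $\Phi$ uniformly by trigonometric polynomials.

The averages in (c) and (d) are continuous in the $L^1$ norm of each function when the others are bounded. Replacing the functions by trigonometric polynomials one at a time, we reduce to characters. For almost all $N$, the average $\E e_\xi$ equals $1$ if $\xi=0$ and vanishes otherwise. Likewise, $\Lambda(e_{\xi_1},\dots,e_{\xi_k})$ equals $1$ if
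\[
\xi_1=\dots=\xi_{k-1}\quad\text{and}\quad\xi_k=-(k-1)\xi_1,
\]
and vanishes otherwise. These conditions are linear over $\bbq$. They hold in $U\oplus W$ exactly when they hold in both summands, which proves (c). They hold for integer combinations of independent frequencies exactly when they hold for the coefficient vectors, which proves (d).

For (e), approximate $w$ by $P=\sum_jc_je_{\xi_j}$. Then
\[
\|\widehat{hw}\|_\infty\leq\|h\|_\infty\|w-P\|_1+\|\widehat h\|_\infty\sum_j|c_j|,
\]
and the limit of the right-hand side can be made arbitrarily small.
\end{proof}

\end{document}
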